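\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title[Large perturbations of the singular Burgers vortex]{Generic stability of blow-up solutions of the Burgers vortex type under perturbations of arbitrary size}
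\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract} In an axisymmetric linear strain of rate $\mu/(1-t)$, $\mu>1$, the three-dimensional Navier-Stokes equations have an explicit blow-up solution, the singular Burgers vortex. Maekawa, Miura and Prange proved its stability under perturbations whose three-dimensional part is small. We remove this smallness assumption for every circulation when $\mu$ is close to $1$, and for every $\mu$ when the circulation is small. The perturbation may have any size and infinite energy. Outside a closed null set of heights along the axis, every local energy solution becomes smooth and converges to the vortex, with the sharp rate and a secondary profile. For all values of the parameters, we obtain the same conclusion at a given height when the three-dimensional part of the initial velocity is small in a weighted norm centered there.

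\section{Introduction}

A vortex tube in a straining flow is thinned by the strain and thickened by viscosity. The simplest solution of the Navier-Stokes equations
\begin{equation}\label{NS}
\partial_tV-\Delta V+V\cdot\nabla V+\nabla\mathsf p=0,\qquad \nabla\cdot V=0,\qquad x=(x',x_3)\in\R^3,
\end{equation}
in which the two effects balance is the Burgers vortex \cite{Bu}. It is the sum of the strain $(-\frac{x_1}2,-\frac{x_2}2,x_3)$ and of a swirl $\alpha U^G$ with vorticity $(0,0,\alpha g)$. Here $\alpha\in\R$ is the circulation and
\[
U^G(x')=\frac{1-e^{-|x'|^2/4}}{2\pi|x'|^2}\,(-x_2,x_1,0),\qquad g(x')=\frac1{4\pi}e^{-|x'|^2/4}.
\]
Planar perturbations of any size decay, as shown by Gallay-Wayne \cite{GW05} after the perturbative result of Giga-Kambe \cite{GK}. Small three-dimensional perturbations decay as well. This is due to Gallay-Wayne \cite{GW06} for small $|\alpha|$ and to Gallay-Maekawa \cite{GM11} for all $\alpha$; see the survey \cite{GM18}. For a straight vortex without strain, small critical perturbations are treated in \cite{BGH} and large helical ones in \cite{Vi}. Each of these three-dimensional results requires smallness or a symmetry.

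Moffatt \cite{Mo} (see also Ohkitani-Okamoto \cite{OO}) observed that a strain which blows up at $t=1$ carries a similar vortex. For $\mu>1$,
\[
V^{sB}(x,t)=\frac{\mu}{2(1-t)}(-x_1,-x_2,2x_3)+\alpha\sqrt{\beta}\,U^G(\sqrt\beta\,x'),\qquad \beta=\frac{\mu-1}{1-t},
\]
solves \eqref{NS}. Maekawa-Miura-Prange \cite{MMP} studied the solutions $V=V^{sB}+u$ for which the initial vorticity of $u$ has the form
\begin{equation}\label{split}
\omega_0=(0,0,\omega_{0,2d}(x'))+\omega_{0,3d}(x)\in\XX(m),\qquad m>2.
\end{equation}
The function spaces are defined in {\bf Notations} below. If $\|\omega_{0,3d}\|_{\XX(m)}\le\varepsilon$, with $\varepsilon$ depending on $\alpha,\mu,m$ and on the function $\omega_{0,2d}$, they prove that $u=O((1-t)^{\mu/2-1})$. They identify the term of this order, the secondary profile, exactly for bounded $x_3$ and up to an error $C\varepsilon$ elsewhere. Our purpose is to dispense with the smallness of $\omega_{0,3d}$.

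We use the self-similar variables $\tau=-(\mu-1)\log(1-t)$, $\xi=\sqrt\beta\,x$, and write $u=\sqrt\beta\,v(\xi,\tau)$. Then
\begin{equation}\label{eqv}
\partial_\tau v=\cA v-\nabla\cdot F-\nabla p,\qquad \nabla\cdot v=0,\qquad F=v\otimes v+\alpha\cT v,
\end{equation}
where $\cT v=U^G\otimes v+v\otimes U^G$ and
\[
\cA=\Delta-B\xi\cdot\nabla-B,\qquad B=\operatorname{diag}(-\tfrac12,-\tfrac12,\chi),\qquad \chi=\frac{2\mu+1}{2(\mu-1)}>1.
\]
Note that $\chi\to\infty$ as $\mu\to1$. Large data force us to work with weak solutions. Put
\[
\se=\|v\|_{L^2_{\xi'}}^2,\qquad \sd=\|\nabla v\|_{L^2_{\xi'}}^2+\chi\|v_3\|_{L^2_{\xi'}}^2,\qquad \varphi(\xi_3)=(1+\xi_3^2)^{-3/4}.
\]
Let $\PP$ be the Leray projection and let $v_0=\PP A_0$ with $A_0\in\cX$. We call $v$, and the corresponding $u$, a \emph{local energy solution} if the following hold.
\begin{enumerate}
\item[(S1)] $\int\se\,\varphi\,d\xi_3\in L^\infty_{loc}[0,\infty)$, $\int\sd\,\varphi\,d\xi_3\in L^1_{loc}[0,\infty)$, and $v(\tau)\to v_0$ in $L^2(\varphi\,d\xi)$ as $\tau\to0$.
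\item[(S2)] $v=\PP A$, where $A(\tau)=e^{\tau\cA}A_0-\int_0^\tau e^{(\tau-s)\cA}\nabla\cdot F(s)\,ds$.
\item[(S3)] $v$ satisfies \eqref{eqv} and its local energy inequality in the sense of distributions, with $p=(-\Delta)^{-1}\big(\partial_i\partial_jF_{ij}+(2\chi+1)\partial_3v_3\big)$ up to a function of time.
\end{enumerate}
The curl of (S2) is Duhamel's formula for the vorticity, so this condition only excludes parasitic solutions. For initial vorticity in $\XX(m)$ we let $A_0=v_0$ be given by the Biot-Savart law.

The strain moves the plane $x_3=h$ to $x_3=h(1-t)^{-\mu}$. We say that the height $h_0$ is \emph{regular} if there are an open interval $I\ni h_0$ and continuous functions $\lambda_1,\lambda_2$ on $I$ such that, for $t$ close to $1$, $u(\cdot,t)$ is smooth where $(1-t)^\mu x_3\in I$, and
\begin{equation}\label{asy}
\lim_{t\to1}\sup_{h\in I}\Big\|(1-t)^{1-\frac\mu2}u\Big(\cdot,\frac{h}{(1-t)^{\mu}},t\Big)-\sqrt{\mu-1}\sum_{i=1,2}\lambda_i(h)(\partial_iU^G)(\sqrt\beta\,\cdot)\Big\|_{L^\infty(\R^2)}=0.
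\end{equation}
Let $\Sigma$ be the closed set of heights which are not regular.

\begin{theorem}[perturbations of arbitrary size]\label{thm1}
For every $\alpha\in\R$ there is $\mu_\alpha\in(1,\infty]$ with the following property. Let $1<\mu<\mu_\alpha$ and $m\in(2,\infty]$, and let $\omega_0\in\XX(m)$ be any divergence-free field. Then local energy solutions with initial vorticity $\omega_0$ exist, and for each of them $\Sigma$ has Lebesgue measure zero. One can take $\mu_\alpha=\infty$ when $|\alpha|$ is smaller than an absolute constant.
\end{theorem}

\begin{theorem}[stability at a given height]\label{thm2}
Let $\alpha\in\R$, $\mu>1$, $m\in(2,\infty]$ and $R>0$. For every divergence-free $\omega_0\in\XX(m)$ a local energy solution exists. Moreover, there is $\varepsilon=\varepsilon(\alpha,\mu,m,R)>0$ such that the following holds. Let $\omega_0$ be as in \eqref{split}, with $\omega_{0,2d}\in L^2_0(m)$ of norm at most $R$, and let $u_{0,3d}$ be the velocity associated with $\omega_{0,3d}$. If
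\begin{equation}\label{small}
\int_\R\Big(\|u_{0,3d}\|^2_{L^2_{x'}}+\|u_{0,3d}\|_{L^{6/5}_{x'}}\Big)\varphi(x_3-h)\,dx_3\le\varepsilon,
\end{equation}
then $h$ is regular for every local energy solution.
\end{theorem}

\begin{remark}
(1) If $u$ is a solution, so is $u(x',x_3+h(1-t)^{-\mu},t)$. Theorem \ref{thm1} therefore says that large data are generically stable: for an open set of $h$ of full measure, the solution obtained by shifting the data vertically by $h$ satisfies, on every slab $|x_3|\le N$, the expansion proved in \cite{MMP} for small data. The rate is sharp wherever $(\lambda_1,\lambda_2)\ne0$, and there the secondary term blows up if $\mu<2$.

\noindent(2) By Lemma \ref{data} below, smallness of $\|\omega_{0,3d}\|_{\XX(m)}$ implies \eqref{small} for all $h$. Then $\Sigma=\emptyset$, and \eqref{asy} gives the exact secondary profile at every height. Condition \eqref{small} places no restriction on the size of derivatives, and it allows large data far from $h$. The threshold depends on $\omega_{0,2d}$ only through its norm.

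\noindent(3) The strongest conceivable statement is that $\Sigma=\emptyset$ for all data, all $\alpha$ and all $\mu$. We neither prove nor disprove it. Theorem \ref{thm1} does not cover large $|\alpha|$ together with $\mu\ge\mu_\alpha$. The number $\mu_\alpha$ comes from a compactness argument and is not explicit. We do not claim uniqueness, or smoothness at early times.
\end{remark}

The main idea is the following. Averaging $v$ in $\xi_3$ against a Gaussian of variance $1/\chi$, centered at a moving height, cancels the vertical transport and diffusion exactly. What remains is the planar Navier-Stokes equation with a force controlled by $\chi^{-1/4}$ times the local dissipation, however large the solution is. We show that, under such a force, the energy supplied by the vortex is at most a constant plus a small fraction of the dissipated energy. The total dissipation is then finite, so almost every height becomes quiet at some time. A quiet height stays quiet, because the strain carries the rest of the solution away.

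Several tools are borrowed. The commutation of $\partial_3$ with the linearized operator appears in \cite{RD}, and we exploit it as in \cite{GM11,MMP}. Lemma \ref{growth} is modeled on the logarithmic energy estimate of \cite{GM13}. Weighted energy estimates for solutions of infinite energy go back to \cite{LR}; see also \cite{FL,BKT}. Eventual regularity of weak solutions is an idea of Leray \cite{Le}, and vertical averaging is familiar from thin domains \cite{RS}. Planar convergence is deduced from a uniqueness theorem in the manner of Carpio \cite{Ca}.

\subsection*{Outline of the paper}
Section \ref{sec.lin} contains the linear estimates. They are set in spaces without horizontal weights, since no weighted bounds are known for our weak solutions. Section \ref{sec.nl} treats the nonlinear problem and ends with the proofs of Theorems \ref{thm1} and \ref{thm2}.

\subsection*{Notations}
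We write $v=(v',v_3)$, $v'^\perp=(-v_2,v_1)$ and $\hat\tau=\min(\tau,1)$. The norm $\|\cdot\|_q$ and the pairing $(\cdot,\cdot)$ always refer to the variable $\xi'\in\R^2$, and $P$ is the planar Leray projection. We also regard $U^G$ as a planar field; it belongs to $L^q$ for $q>2$.

The space $L^2(m)$ has the norm $\|(1+|\xi'|)^mf\|_2$, with the weight $e^{|\xi'|^2/8}$ if $m=\infty$, and $L^2_0(m)$ is its subspace of functions with zero integral. As in \cite{MMP}, $\XX(m)$ consists of the bounded continuous functions of $\xi_3$ with values in $L^2(m)^2\times L^2_0(m)$. For a space $Y$ of functions on $\R^2$ we put $\|f\|_{L^1_\varphi Y}=\int\|f(\cdot,\xi_3)\|_Y\,\varphi\,d\xi_3$, and
\[
\cX=L^1_\varphi L^{6/5},\qquad H=L^{6/5}+L^2,\qquad \varphi_L=L^{-1}\varphi(\cdot/L).
\]
We have $e^{t\partial_3^2}\varphi\le C(1+t)^{1/4}\varphi$, and similarly for the derivatives of the heat kernel. Hence
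\begin{equation}\label{heat}
\|\nabla^je^{t\Delta}f\|_{L^1_\varphi L^r}\le Ct^{-\frac j2-\frac56+\frac1r}(1+t)^{\frac14}\|f\|_\cX,\qquad r\ge\tfrac65 .
\end{equation}
This gives a meaning to $\PP=I+\int_0^\infty\nabla\nabla\cdot e^{t\Delta}dt$ on $\cX$.

Let $\gamma$ be the centered Gaussian density of variance $1/\chi$. The moving height $h$ corresponds to $\xi_3=ze^{\chi\tau}$, with the \emph{label} $z=\sqrt{\mu-1}\,h$. For a fixed label we define
\[
f^\sharp(\xi',\tau)=\int_\R f(\xi',ze^{\chi\tau}+s,\tau)\,\gamma(s)\,ds .
\]

\section{The linearized equations}\label{sec.lin}

Let $\bS(\tau)$ be the solution operator of $\partial_\tau A=\cA A-\alpha\nabla\cdot\cT\PP A$. We measure the distance from $v$ to a planar flow by $\cG(v)=\big(\|v-(Pv'^\sharp,0)\|_H\big)^\sharp$, for the moment with the label $z=0$.

\begin{proposition}[linear stability]\label{lin3}
Let $\alpha\in\R$, $\chi>1$ and $\sigma_1=\frac13+\frac\chi6>\frac12$. For $j=0,1$ and $\tau>0$,
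\[
\|\bS(\tau)\nabla^jf\|_\cX\le C\hat\tau^{-\frac j2}e^{-\frac\tau3}\|f\|_\cX,\qquad
\cG(\PP\bS(\tau)\nabla^jf)\le C\hat\tau^{-\frac16-\frac j2}e^{-\sigma_1\tau}\|f\|_\cX .
\]
\end{proposition}

\subsection{The $2$d problem in $L^{4/3}$}
Let $\cL=\Delta'+\frac12\xi'\cdot\nabla'+1$ and $S_0(\tau)=e^{-\tau/2}e^{\tau\cL}$. The explicit kernel gives $S_0(\tau)\nabla'=e^{-\tau/2}\nabla'S_0(\tau)$ and
\begin{equation}\label{S0}
\|\nabla'^jS_0(\tau)f\|_r\le C\hat\tau^{-\frac j2-\frac1q+\frac1r}e^{-(\frac1q-\frac12)\tau}\|f\|_q,\qquad 1\le q\le r .
\end{equation}
For a divergence-free planar field $a$ with $\zeta=\curl a$, put
\[
\Lambda a=P\nabla'\cdot\cT a=P(\zeta U^{G\perp}+ga^\perp).
\]
Let $S(\tau)$ be the semigroup generated by $\cL-\frac12-\alpha\Lambda$. Differentiating the identity $P\nabla'\cdot(U^G\otimes U^G)=0$ shows that $\Lambda\partial_iU^G=0$.

\begin{proposition}\label{lin2}
The operator $S(1)$ maps $L^{4/3}$ into $W^{k,4/3}$ for all $k$, and
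\begin{equation}\label{S}
\|S(\tau)Pf\|_{4/3}\le C\hat\tau^{\frac34-\frac1q}e^{-(\frac1q-\frac12)\tau}\|f\|_q,\qquad 1\le q\le\tfrac43 .
\end{equation}
The constant depends only on $\alpha$, and is uniform for small $|\alpha|$. If $f\in L^1$, then $e^{\tau/2}S(\tau)Pf\to\lambda[f]\cdot\nabla'U^G$ in $L^{4/3}$, where $\lambda[f]=(\int f_2,-\int f_1)$.
\end{proposition}

\begin{proof}
Let $Y=\{\nabla'^\perp\psi:\psi\in L^{4/3}\}$, with the norm $\|\psi\|_{4/3}$. The operator $\Lambda$ is bounded from $L^{4/3}$ to $Y$. The norm of $S_0(\tau)$ is at most $Ce^{-3\tau/4}$ on $Y$, and at most $C\hat\tau^{-1/2}e^{-3\tau/4}$ from $Y$ to $L^{4/3}$. Thus the formula
\begin{equation}\label{duh}
S(\tau)=S_0(\tau)-\alpha\int_0^\tau S(\tau-s)\Lambda S_0(s)\,ds
\end{equation}
defines $S$ on both spaces, and the usual bootstrap gives the smoothing property. Since $U^G$ vanishes at infinity, $\Lambda S_0(s)$ is compact on $Y$. The essential growth bound of $S$ on $Y$ is therefore at most $-\frac34$.

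Suppose that $a\in Y$ is an eigenfunction with eigenvalue $\nu$, $\operatorname{Re}\nu>-\frac34$. It belongs to every $W^{k,4/3}$, and
\[
\zeta=-\alpha\int_0^\infty e^{-\nu s}e^{s\cL}\nabla'\cdot F_1\,ds,\qquad F_1=U^G\zeta+ga,\qquad \nabla'\cdot F_1=\curl\nabla'\cdot\cT a .
\]
By \cite[Appendix A]{GW02}, for any $\epsilon>0$ the norm of $\nabla'^je^{s\cL}$ is $O(\hat s^{-j/2}e^{\epsilon s})$ on $L^2(1)$, and $O(\hat s^{-j/2}e^{-(1/2-\epsilon)s})$ on $L^2_0(m)$ for $m\ge2$. Both $F_1$ and $\cT a$ lie in $L^2(1)$. Using the first expression of $\nabla'\cdot F_1$ for $s\le1$, and the second together with $e^{s\cL}\nabla'^2=e^{-s}\nabla'^2e^{s\cL}$ for $s\ge1$, we get $\zeta\in L^2(1)$. The Biot-Savart kernel is odd, so $\int F_1=0$. Hence $F_1\in L^2_0(2)$, which gives $\zeta\in L^2(2)$. One more step gives $\zeta\in L^2(3)$, with vanishing moments of orders $0$ and $1$. On this subspace of $L^2(3)$ the linearized vorticity operator has no spectrum in $\operatorname{Re}\nu>-1$; see \cite[Section 4]{GW05} or \cite[Section 2.1]{GM18}. So $a=0$.

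By \cite[Corollary IV.2.11]{EN}, the growth bound of $S$ on $Y$ is at most $-\frac34$. Consequently
\[
\|S(\tau)\Lambda a\|_{4/3}\le C\hat\tau^{-1/2}e^{-2\tau/3}\|a\|_{4/3}.
\]
For small $|\alpha|$ this also follows directly from \eqref{duh} and Gronwall's lemma, with a uniform constant. Inserting this bound and \eqref{S0} into \eqref{duh} proves \eqref{S}. Finally, for $f\in L^1$ we have, in $L^{4/3}$,
\[
e^{s/2}S_0(s)Pf=Pe^{s\cL}f\longrightarrow P\big(g{\textstyle\int} f\big)=\lambda[f]\cdot\nabla'U^G .
\]
The limit is annihilated by $\Lambda$. Hence the integral in \eqref{duh}, applied to $Pf$, is $o(e^{-\tau/2})$.
\end{proof}

\subsection{The full $3$d problem}
We now prove Proposition \ref{lin3}. With $\cL_3=\partial_3^2-\chi\xi_3\partial_3$,
\begin{equation}\label{factor}
e^{\tau\cA}=e^{\tau\cL_3}\otimes\operatorname{diag}\big(1,1,e^{-(\chi+\frac12)\tau}\big)S_0(\tau).
\end{equation}
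Here $e^{\tau\cL_3}f(\xi_3)$ is the mean of $f$ against the Gaussian with center $e^{-\chi\tau}\xi_3$ and variance $(1-e^{-2\chi\tau})/\chi$. The adjoint of this operator maps $\varphi$ to a function bounded by $C\varphi$, uniformly in $\tau$. So $e^{\tau\cL_3}$ is uniformly bounded on $L^1_\varphi$.

For $\tau\le1$, \eqref{heat} gives $\|\PP e^{\tau\cA}\nabla^jf\|_{L^1_\varphi H}\le C\tau^{-1/6-j/2}\|f\|_\cX$. Also $\|\cT v\|_{6/5}\le C\|v\|_H$. Hence Duhamel's formula for $\PP A$ is a Volterra equation in $L^1_\varphi H$ with an integrable kernel. This proves the proposition on bounded time intervals. It also gives $\|\bS(\tau)\|\le Ce^{C\tau}$ and, after differentiation, the smoothing estimates
\[
|\bS(1)f|_k\le C_k\|f\|_\cX,\qquad\text{where } |f|_k=\sum_{j\le k}\|\nabla^jf\|_\cX .
\]
It remains to consider $A(\tau)=\bS(\tau)f$ for $\|f\|_\cX=1$ and $\tau\ge2$.

Let $\cR A=\PP A-(PA',A_3)$. Then
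\[
\cR A=\int_0^\infty\big(\nabla\nabla\cdot e^{t\Delta}A-\nabla'\nabla'\cdot e^{t\Delta'}A'\big)\,dt .
\]
By \eqref{heat}, the norm of the integrand in $L^1_\varphi L^2$ is at most $C(1+t)^{-13/12}|A|_3$. Each of its terms contains either $\partial_3$ or $e^{t\partial_3^2}-1=\int_0^t\partial_3e^{s\partial_3^2}\partial_3\,ds$, so this norm is also at most $C(1+t)^{-7/12}|\partial_3A|_3$. Therefore
\begin{equation}\label{R}
\|\cR A\|_{L^1_\varphi L^2}\le C|A|_3^{5/6}|\partial_3A|_3^{1/6}.
\end{equation}
We write the equation as
\[
\partial_\tau A=\cA A-\alpha\nabla'\cdot\cT(PA',A_3)-\alpha r,\qquad r=\nabla'\cdot\cT\cR A+U^G\partial_3(\PP A)_3 .
\]
By \eqref{R}, $\|r\|_\cX\le C|A|_4^{5/6}|\partial_3A|_4^{1/6}+C|\partial_3A|_4$.

Without $r$, the solution operator is the product of $e^{\tau\cL_3}$ and a planar semigroup on $L^{6/5}$. In the latter, $A_3$ is a damped passive scalar and decays like $e^{-(\chi+5/6)\tau}$. The field $PA'$ evolves by $S(\tau)$. So \eqref{S} and Duhamel's formula with $S_0$ show that $A'$ decays like $e^{-\tau/3}$.

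Next we use the identity $\partial_3\bS(\tau)=e^{-\chi\tau}\bS(\tau)\partial_3$. For large $K$ it gives $|\partial_3^KA(\tau)|_4\le Ce^{-\tau}$. By interpolation in $\xi_3$ and smoothing,
\[
\|r(\tau)\|_\cX\le\epsilon\|A(\tau-1)\|_\cX+C_\epsilon e^{-\tau}\qquad\text{for every }\epsilon>0 .
\]
Gronwall's lemma yields $\|\bS(\tau)\|\le Ce^{-\tau/4}$.

Now a bound $\|\bS(\tau)\|\le Ce^{-\kappa\tau}$ implies $|\partial_3A|_4\le Ce^{-(\kappa+\chi)\tau}$, and so $\|r\|_\cX\le Ce^{-(\kappa+\chi/6)\tau}$. Since $\frac14+\frac\chi6>\frac13$, we may improve $\kappa=\frac14$ to $\kappa=\frac13$. Then $r$, $\cR A$, $\partial_3\PP A$ and $A_3$ are all $O(e^{-\sigma_1\tau})$. This completes the proof, because
\[
\cG(\PP A)\le C\big(\|\partial_3\PP A\|_{L^1_\varphi H}+\|\cR A\|_{L^1_\varphi H}+\|A_3\|_\cX\big).
\]

\section{Nonlinear stability for large data}\label{sec.nl}

Let $v$ be a local energy solution and $w=\nabla\times v$. For a weight $\Phi(\xi_3,\tau)$ we set
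\[
\cE=\int\se\,\Phi\,d\xi_3,\qquad \cD=\int\sd\,\Phi\,d\xi_3,\qquad \cM=\int\|A\|_{6/5}\Phi\,d\xi_3 .
\]
Two weights will be used. The first is $\varphi(\xi_3-ze^{\chi\tau})$. For it we write $\cE_z,\cD_z,\cM_z$, and we put $\cQ_z=\cE_z^{1/2}+\cM_z$. The second is $\varphi_L*\gamma$, with $L=L_0e^{\chi\tau}$ and $L_0\ge1$. For it we write $\bar\cE,\bar\cD,\bar\cM$. It is comparable to $\varphi_L$ with absolute constants, and
\begin{equation}\label{adj}
\partial_\tau\Phi+\partial_3^2\Phi+\chi\partial_3(\xi_3\Phi)=0,\qquad \int f\Phi\,d\xi_3=\int f^\sharp\varphi_{L_0}(z)\,dz .
\end{equation}
Any label can be moved to $0$ by the symmetry $\xi_3\mapsto\xi_3+ze^{\chi\tau}$.

A time is \emph{admissible} if it is $0$ or a Lebesgue point of $\tau\mapsto v(\tau)\in L^2(\varphi\,d\xi)$. Almost every time is admissible. The energy inequalities below may be integrated from any admissible time to any later time, since $v$ is weakly continuous by (S2).

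\begin{theorem}[nonlinear stability]\label{thm3}
Let $v$ be a local energy solution with initial vorticity in $\XX(m)$, $m>2$.

\noindent{\rm(i)} There is $\varepsilon_*=\varepsilon_*(\alpha,\chi)>0$ such that, if $\cQ_{z_0}(\tau_0)<\varepsilon_*$ at an admissible time $\tau_0$, then the height with label $z_0$ is regular.

\noindent{\rm(ii)} There are $\chi_\alpha$, depending only on $\alpha$, and an absolute constant $\alpha_0>0$ with the following property. If $\chi\ge\chi_\alpha$ or $|\alpha|\le\alpha_0$, then along some sequence of admissible times $\cQ_z\to0$ for almost every $z$.
\end{theorem}

We first record what is needed about the data.

\begin{lemma}\label{data}
Let $w_0\in\XX(m)$, $m>2$, be divergence-free, with Biot-Savart velocity $v_0$. Then $w_{0,3}=\nabla'\cdot F_0$, and $\|F_0\|_1+\|v_0\|_{6/5}+\|v_0\|_2\le C\|w_0\|_{\XX(m)}$ for all $\xi_3$.
\end{lemma}

\begin{proof}
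Take $F_0=-\xi'\int_1^\infty w_{0,3}(t\xi',\xi_3)\,t\,dt$. Then $\|F_0\|_1\le\||\xi'|w_{0,3}\|_1$, and $\nabla'\cdot F_0=w_{0,3}$ because $w_{0,3}$ has zero integral. Also $w_{0,i}=\nabla\cdot(\xi_iw_0)$ for $i=1,2$. Thus $w_0$ is the divergence of a tensor in $L^\infty_{\xi_3}L^1_{\xi'}$. Split the Biot-Savart kernel smoothly at $|\xi|=1$. The inner part is integrable. The gradient of the outer part is $O((1+|\xi|)^{-3})$, and belongs to $L^1_{\xi_3}L^q_{\xi'}$ for $q>1$. Young's inequality concludes the proof.
\end{proof}

\subsection{A weighted energy inequality}
The energy supplied by the vortex is
\[
\Pi=\alpha(v\cdot\nabla v',U^G)=\alpha(w_3v'^\perp+v_3\partial_3v',U^G).
\]

\begin{lemma}\label{energy}
Let $\Phi=\varphi$ and $L=1$, or let $\Phi=\varphi_L*\gamma$. Then, with $C=C(\alpha,\chi)$,
\[
\frac12\frac{d\cE}{d\tau}+\frac34\cD\le\frac12\int\se\,\big(\partial_\tau\Phi+\partial_3^2\Phi+\chi\partial_3(\xi_3\Phi)\big)+\int\Pi\,\Phi+CL^{-\frac14}(\cE+\cM^2+\cE^3).
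\]
\end{lemma}

\begin{proof}
After integration in $\xi'$, the term $-v\cdot\cA v$ becomes
\[
\tfrac12(\chi\xi_3\partial_3-\partial_3^2)\se+\|\nabla v\|_2^2+(\chi+\tfrac12)\|v_3\|_2^2 .
\]
Testing the local energy inequality with $\Phi$, we are thus left with the flux
\[
\int_{\R^3}\big(\tfrac12|v|^2+\alpha\,v\cdot U^G+p\big)v_3\,\partial_3\Phi .
\]
The bounds that follow also justify removing the cut-offs needed in this computation.

We have $|\partial_3\Phi|\le C(L+|\xi_3|)^{-1}\Phi\le CL^{-1/2}\Phi^{3/2}$. So the term with $U^G$ is $O(L^{-1}\cE)$, and the cubic term is at most
\begin{equation}\label{cubic}
CL^{-\frac12}\|\Phi^{\frac12}v\|_{L^3(\R^3)}^3\le CL^{-\frac12}\cE^{\frac34}(\cD+L^{-2}\cE)^{\frac34}\le\tfrac18\cD+CL^{-2}(\cE+\cE^3).
\end{equation}
For the pressure, write $\Phi=\sum_{j\ge0}\Phi_j$. Here $\Phi_j$ is supported in a set $I_j\subset\R^3$ where $L+|\xi_3|\simeq L_j=2^jL$, and $\Phi_j+L_j|\partial_3\Phi_j|\le C\phi_j$ with $\phi_j=L^{-1}2^{-3j/2}$.

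Consider first $(-\Delta)^{-1}\partial_i\partial_kF_{ik}$ on $I_j$. The part of $F$ supported where $L+|\xi_3|\simeq L_j$ is handled by the Calder\'on-Zygmund inequality, in $L^{3/2}$ for $v\otimes v$ and in $L^2$ for $\cT v$. Its contribution obeys the two bounds just obtained. For the rest of $F$ we use that $(|\xi'|+|s|)^{-3}$ has norm $C|s|^{-2}$ in $L^2_{\xi'}$ and $C|s|^{-3/2}$ in $L^{4/3}_{\xi'}$. The $L^2_{\xi'}$ norm of the corresponding pressure is at most
\[
C\int\Big(\frac{\se(y)}{(L+|y|)^2}+\frac{\se(y)^{1/2}}{(L+|y|)^{3/2}}\Big)dy\le C\big(L^{-1}\cE+L^{-\frac12}\cE^{\frac12}\big).
\]
It contributes at most $C(L^{-2}\cE^{3/2}+L^{-3/2}\cE)$.

It remains to treat $(2\chi+1)\partial_3(-\Delta)^{-1}v_3$. On $I_j$ we split it into $p^{hi}+p^{lo}$ by a smooth cut-off at the frequency $1/l_j$, where $l_j=L_j^{3/4}$. The kernel which gives $p^{hi}$ from $v_3$ has $L^1$ norm $Cl_j$ and decays rapidly beyond the distance $l_j$. Hence $\phi_j^{1/2}\|p^{hi}\|_{L^2(I_j)}\le Cl_j\cE^{1/2}$, and $p^{hi}$ contributes at most $CL_j^{-1/4}\cE$.

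The contribution of $p^{lo}$ is $-\int\Phi_j\,v\cdot\nabla p^{lo}$. Since $v=\PP A$, the field $\nabla p^{lo}$ is obtained from $A$ by a kernel bounded by $C(l_j+|\xi|)^{-3}$. Young's inequality gives
\[
\|\nabla p^{lo}(\cdot,\xi_3)\|_2\le C\int(l_j+|\xi_3-y|)^{-5/3}\|A(\cdot,y)\|_{6/5}\,dy .
\]
As a function of $\xi_3$ restricted to $I_j$, the last kernel has $L^2$ norm at most
\[
Cl_j^{-7/6}\min\big(1,(L_j/|y|)^{5/3}\big)\le Cl_j^{-7/6}\Phi(y)/\phi_j .
\]
So $p^{lo}$ contributes at most $C\phi_j^{-1/2}l_j^{-7/6}\cE^{1/2}\cM=CL^{-3/8}2^{-j/8}\cE^{1/2}\cM$. Summing over $j$ proves the lemma.
\end{proof}

We also need to control $\cM$. By the Gagliardo-Nirenberg inequality,
\begin{equation}\label{GN}
\|v\otimes v\|_{6/5}+\|\cT v\|_{6/5}^2\le C\|v\|_{12/5}^2\le C\se^{5/6}\sd^{1/6}.
\end{equation}
From (S2), \eqref{S0}, \eqref{factor} and \eqref{adj} we deduce, with $X=\bar\cE^{5/6}\bar\cD^{1/6}$,
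\begin{equation}\label{Mbar}
\bar\cM(\tau)\le Ce^{-\frac\tau3}\bar\cM(0)+C\int_0^\tau\hat s^{-\frac12}e^{-\frac s3}(X+X^{\frac12})(\tau-s)\,ds .
\end{equation}

\subsection{Reduction to a forced $2$d problem}
Fix a label $z$ and define
\begin{gather*}
a=Pv'^\sharp,\qquad b=v'^\sharp-a,\qquad \zeta=\curl a=w_3^\sharp,\qquad n=(w_3v'^\perp+v_3\partial_3v')^\sharp,\\
\Theta=\big(\|v-(a,0)\|_4^2\big)^\sharp,\qquad D=\sd^\sharp+\chi^{1/2}\Theta,\qquad \delta=\chi^{-1/4}.
\end{gather*}
The choice of $\gamma$ gives $\partial_\tau f^\sharp=((\partial_\tau-\cL_3)f)^\sharp$. Also $a=PA'^\sharp$, since $v'$ and $A'$ have the same planar curl. Averaging (S2) and applying $P$, we find that $a$ is a mild solution of
\begin{equation}\label{slice}
\partial_\tau a=(\cL-\tfrac12-\alpha\Lambda)a-P(n+\alpha gb^\perp).
\end{equation}
Since $n-\zeta a^\perp=(w_3(v'-a)^\perp+v_3\partial_3v')^\sharp$, H\"older's inequality gives
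\begin{equation}\label{force}
\|\zeta\|_2^2\le D,\qquad \|b\|_4\le\delta D^{1/2},\qquad \|n-\zeta a^\perp\|_{4/3}\le2(\sd^\sharp\Theta)^{1/2}\le\delta D .
\end{equation}
These bounds are useful because, on average, $D$ is no larger than the dissipation.

\begin{lemma}\label{defect}
There is an absolute constant $C_0$ such that
\[
\int D\,\varphi_{L_0}\,dz\le C_0\bar\cD+C_0\chi^{1/2}L^{-1}\bar\cE .
\]
\end{lemma}

\begin{proof}
We have $v-(a,0)=(v'-v'^\sharp+b,\,v_3)$. Ladyzhenskaya's inequality and the Gaussian Poincar\'e inequality give
\[
\big(\|v'-v'^\sharp\|_4^2+\|v_3\|_4^2\big)^\sharp\le C\chi^{-1/2}\sd^\sharp .
\]
Next, $b=((I-P)v')^\sharp$, and $\nabla'\cdot v'=-\partial_3v_3$. Hence
\[
\|(I-P)v'\|_4^2\le C\|(I-P)v'\|^2_{\dot H^{1/2}}=-C\big(\partial_3v_3,|\nabla'|^{-1}\nabla'\cdot v'\big).
\]
Multiply by $\Phi$ and integrate by parts in $\xi_3$. The result is at most
\[
C\int\big(\|v_3\|_2\|\partial_3v'\|_2\Phi+\se\,|\partial_3\Phi|\big)\le C\chi^{-1/2}\bar\cD+CL^{-1}\bar\cE .\qedhere
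\]
\end{proof}

Note that $\Pi^\sharp=\alpha(n,U^G)$. Put $\ell=\alpha(a,U^G)$ and test \eqref{slice} with $U^G$. We have $(\Lambda a,U^G)=0$, because $gU^{G\perp}$ is a gradient. The adjoint of $\cL-\frac12$ maps $U^G$ to $2\Delta'U^G=2\nabla'^\perp g$. Therefore
\begin{equation}\label{ell}
|\partial_\tau\ell+\Pi^\sharp|=|2\alpha(\zeta,g)+\alpha^2(gb^\perp,U^G)|\le C(|\alpha|+\alpha^2)D^{1/2}.
\end{equation}
Splitting $U^G$ at the radius $(2+\|a\|_{6/5})^{3/2}$, we also get
\begin{equation}\label{log}
|\ell|\le\tfrac14\|a\|_2^2+C\log(2+\|a\|_{6/5}).
\end{equation}

\begin{lemma}\label{growth}
Let $K\ge1$. If $\bar\cE(0)+\bar\cM(0)\le K$ and $L_0\ge L_*(\alpha,\chi,K)$, then
\begin{equation}\label{lingrowth}
\bar\cE(\tau)+\bar\cM(\tau)+\int_0^\tau\bar\cD\le C(K+\tau).
\end{equation}
The left-hand side is bounded in $\tau$ if, for some constant $\Gamma$ and all $z,\tau$,
\begin{equation}\label{key}
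\int_0^\tau\Pi^\sharp\le|\ell(\tau)|+\frac1{4C_0}\int_0^\tau D+\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
Let $y(\tau)=\sup_{[0,\tau]}\bar\cE+\int_0^\tau\bar\cD$. By \eqref{Mbar}, $\bar\cM\le C(K+y)$. By \eqref{ell}, inequality \eqref{key} always holds with $\Gamma=|\ell(0)|+C\tau$, and $\int|\ell(0)|\varphi_{L_0}dz\le CK$. Integrate \eqref{key} against $\varphi_{L_0}$. Using Lemmas \ref{energy} and \ref{defect}, \eqref{adj}, \eqref{log} and Jensen's inequality, we obtain
\[
\frac14\bar\cE(\tau)+\frac12\int_0^\tau\bar\cD\le CK+C\log(1+K+y(\tau))+\int\Gamma\varphi_{L_0}dz+\rho(\tau),
\]
where $\rho(\tau)=C\int_0^\tau L^{-1/4}(K+y)^3$. As long as $\rho\le1$, this gives $y\le C(K+\tau)$. Since $L$ grows exponentially, that bound in turn gives $\rho\le\frac12$ if $L_0$ is large. As $\rho$ is continuous, $\rho\le1$ for all times. Both assertions follow.
\end{proof}

\subsubsection*{Existence of solutions}
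Let $v_0$ be as in Lemma \ref{data}. Take $A_0^k=\theta(\xi_3/k)v_0$ with a cut-off function $\theta$. By Sobolev's inequality,
\[
\|\PP A_0^k-A_0^k\|_{L^2(\R^3)}\le C\|\nabla\cdot A_0^k\|_{L^{6/5}(\R^3)}\le Ck^{-1/6}.
\]
For the finite-energy data $\PP A_0^k$, Leray's regularization of the transport velocity produces solutions $v^k$ satisfying (S1)--(S3), as in \cite{Le,LR}. Lemma \ref{growth} applies to them with $K$ and $L_0$ independent of $k$.

A subsequence converges in $L^3_{loc}$ by the Aubin-Lions lemma. The decomposition in the proof of Lemma \ref{energy} bounds the pressures in $L^{3/2}_{loc}$, up to functions of time. The fields $F^k$ and $A^k$ are bounded in $L^6_{loc}\cX$ and converge locally weakly. All the kernels involved have $L^6_{\xi'}$ norm $o(\varphi(\xi_3))$ at infinity, so (S2) and (S3) pass to the limit. Lemma \ref{energy} for $v^k$ gives $\limsup_{\tau\to0}\bar\cE(\tau)\le\bar\cE(0)$ for the limit. Together with weak continuity, this proves (S1).

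\subsection{Global stability of the forced $2$d problem}
The following statement is purely planar and does not involve $\chi$.

\begin{proposition}\label{planar}
Let $\alpha\in\R$ and $\epsilon>0$. There is $\delta_0=\delta_0(\alpha,\epsilon)>0$ with the following property. Let $a\in L^\infty_{loc}([0,\infty);L^{4/3})$ be a mild solution of \eqref{slice}. Assume that $\zeta$, $b$ and $n$ are bounded as in \eqref{force} in terms of some $D\in L^1_{loc}[0,\infty)$ and some $\delta\le\delta_0$. Then, for all $T>0$,
\[
\int_0^T\Pi^\sharp\le|\ell(T)|+\epsilon\int_0^TD+\Gamma,\qquad \Pi^\sharp=\alpha(n,U^G),
\]
where $\Gamma$ depends only on $\alpha$, $\epsilon$ and a bound $N_*$ for $\|a(0)\|_{4/3}$. If $|\alpha|\le\alpha_0(\epsilon)$, one can take $\delta_0=1$.
\end{proposition}

\begin{proof}
We assume $\delta\le1$. Constants $C$ depend only on $\alpha$ unless otherwise stated. Set
\[
N_j=\sup_{[j,j+1]}\|a\|_{4/3},\qquad D_j=\int_j^{j+1}D,\qquad H_j=\sum_{i\le j}e^{-(j-i)/10}D_i .
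\]
Then $\sum_{j<J}H_j\le C\int_0^JD$.

\smallskip\noindent\emph{Step 1: the past dissipation controls the solution.}
Since $\|a\|_4\le C\|a\|_{4/3}^{1/3}\|\zeta\|_2^{2/3}$, we have
\begin{equation}\label{n}
\int_j^{j+1}\|n\|_{4/3}\le CN_j^{1/3}D_j^{5/6}+\delta D_j .
\end{equation}
By \eqref{S},
\[
N_j\le Ce^{-j/4}N_*+C\sum_{i\le j}e^{-(j-i)/4}\big(N_i^{1/3}D_i^{5/6}+\delta D_i+\delta D_i^{1/2}\big).
\]
We use $N^{1/3}D^{5/6}\le\eta N+C_\eta D^{5/4}$ with a small $\eta$, and $\delta D\le\delta D^{1/2}+D^{5/4}$. The discrete Gronwall lemma gives
\[
N_j\le Ce^{-j/5}N_*+C\sum_{i\le j}e^{-(j-i)/5}\big(D_i^{5/4}+\delta D_i^{1/2}\big).
\]
Since $D_i\le e^{(j-i)/10}H_j$, it follows that
\begin{equation}\label{N}
N_j\le C\big(e^{-j/5}N_*+H_j^{5/4}+\delta H_j^{1/2}\big).
\end{equation}
With \eqref{n}, this implies
\begin{equation}\label{quiet}
\int_j^{j+1}|\Pi^\sharp|\le C|\alpha|\Big(e^{-j/15}N_*^{1/3}+\big(H_j^{1/4}+\delta^{1/3}\big)H_j\Big)\qquad\text{if }H_j\le1 .
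\end{equation}

\smallskip\noindent\emph{Step 2: uniform convergence without force.}
We claim that for all $R,\eta>0$ there is an integer $k$ with the following property. Let $a\in L^\infty(0,T;L^{4/3})\cap L^2(0,T;H^1)$ solve \eqref{slice} with $b=0$ and $n=\zeta a^\perp$, and assume that $N_0+\int_0^1\|\zeta\|_2^2\le R$. Then
\begin{equation}\label{unif}
\||U^G|a\|_2^2+|\ell|\le\eta\qquad\text{for }k\le\tau\le T .
\end{equation}

Choose $s\in(0,1)$ with $\|\zeta(s)\|_2^2\le R$. Let $J_\rho$ be a mollifier at scale $\rho$ whose Fourier transform has compact support. We have
\[
\|J_\rho(a\cdot\nabla'a)-a\cdot\nabla'J_\rho a\|_1\le C\rho\|\zeta\|_2^2,\qquad \|J_\rho a\|_\infty\le C\rho^{-1}\|J_\rho a\|_2 .
\]
The energy identity for $J_\rho a$ therefore gives $\partial_\tau\|J_\rho a\|_2\le C(1+\|a\|_{H^1}^2)$, uniformly in $\rho$. Thus $a\in L^\infty(s,T;L^2)$, and $a$ is the unique global strong solution issued from $a(s)$. By parabolic regularity and a shift in time, we may assume that $a(0)$ is bounded in $W^{3,4/3}$ in terms of $R$.

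Let $\zeta_0=\curl S_0(\tau)a(0)$, which is $O(e^{-\tau/4})$ in $W^{2,4/3}$. Put $U=\alpha U^G+a$ and $\Omega=\alpha g+\zeta-\zeta_0$. Then
\[
\partial_\tau\Omega+U\cdot\nabla'\Omega=\cL\Omega-U\cdot\nabla'\zeta_0,\qquad \Omega(0)=\alpha g .
\]
The propagator of $\cL-U\cdot\nabla'$ is a contraction on $L^1$. By Nash's inequality it is bounded on $L^1\cap L^2$, uniformly in time and in $U$. Moreover,
\[
\|U\cdot\nabla'\zeta_0\|_{L^1\cap L^2}\le C_Re^{-\tau/4}\|U\|_4\le C_Re^{-\tau/4}(1+\|\Omega\|_{L^1\cap L^2}).
\]
By Gronwall's lemma, $\Omega$ is bounded in $L^1\cap L^2$ for all times, in terms of $R$. By \eqref{N}, the same is true of $a$ in $L^{4/3}$.

If the claim failed, time translates of such solutions would converge, in $C_{loc}(\R;L^2_{loc})$, to a nonzero solution $a_\infty$ defined for all $\tau\in\R$. It is bounded in $L^{4/3}$, and $\alpha g+\zeta_\infty$ is bounded in $L^1\cap L^2$. The function $t^{-1}(\alpha g+\zeta_\infty)(x'/\sqrt t,\log t)$ is then a solution of the planar vorticity equation in $C((0,\infty);L^1\cap L^\infty)$, bounded in $L^1$. It converges weakly to $\alpha$ times the Dirac mass as $t\to0$, because $t^{-1/2}a_\infty(\cdot/\sqrt t,\log t)$ is $O(t^{1/4})$ in $L^{4/3}$. By \cite[Proposition 1.3]{GW05} (see also \cite{GGL}), the only such solution is the Oseen vortex. Hence $a_\infty=0$, a contradiction.

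\smallskip\noindent\emph{Step 3: good intervals.}
Let $M\ge1$ and $0<\eta\le1$. Choose $j_0$ with $e^{-j_0/5}N_*\le1$. By \eqref{N}, there is $R=R(M)$ such that $N_i+D_i\le R$ whenever $i\ge j_0$ and $H_i\le M$. Let $k$ be given by Step 2 for $R$ and $\eta/2$. We call $j$ \emph{good} if
\[
j\ge j_0+k,\qquad H_{j-k}\le M,\qquad H_j\le M .
\]
We claim that, if $\delta\le\delta_1(\alpha,M,\eta)$, every good $j$ satisfies
\begin{equation}\label{good}
\int_j^{j+1}\||U^G|a\|_2^2\le\eta,\qquad \sup_{[j,j+1]}|\ell|\le1 .
\end{equation}

Otherwise there is a sequence of counterexamples with $\delta\to0$. Translate $[j-k,j+1]$ to $[0,k+1]$. On this interval $H_i\le e^{k/10}M$, so the sequence is bounded in $L^\infty L^{4/3}\cap L^2H^1$. The terms $\zeta a^\perp$ are bounded in $L^{6/5}L^{4/3}$, and the other forces tend to zero in $L^1L^{4/3}$. A subsequence therefore converges weakly in $L^{4/3}$, uniformly in time, and strongly in $L^2L^2_{loc}$. The limit is a solution as in Step 2. Both quantities in \eqref{good} pass to the limit, the first because $U^G$ vanishes at infinity. This contradicts \eqref{unif}.

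\smallskip\noindent\emph{Step 4: summation.}
Let $\mathcal B$ be the union of $[\lfloor T\rfloor,T]$ and of the intervals $[j,j+1]\subset[0,T]$ which are not good. The number $\nu$ of these intervals satisfies
\[
\nu\le j_0+k+1+\frac CM\int_0^TD .
\]
Each endpoint of a component of $\mathcal B$ is $0$, is $T$, or lies in a good interval. By \eqref{ell} and \eqref{good},
\[
\int_{\mathcal B}\Pi^\sharp\le|\ell(0)|+|\ell(T)|+2\nu+C\Big(\nu\int_0^TD\Big)^{1/2}.
\]
We fix $M=M(\alpha,\epsilon)$ so large that this is at most $|\ell(T)|+\frac\epsilon2\int_0^TD$ plus a constant. That constant depends on $j_0$ and $k$, but the choice of $M$ does not.

Let $\eta_1\in(0,1)$. On good intervals with $H_j\le\eta_1$ we use \eqref{quiet}. On good intervals with $H_j>\eta_1$, \eqref{force} and \eqref{good} give
\[
\int_j^{j+1}|\Pi^\sharp|\le C(\eta D_j)^{1/2}+C\delta D_j\le C\big((\eta/\eta_1)^{1/2}+\delta\big)H_j .
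\]
We choose $\eta_1$, then $\eta$, and finally $\delta_0\le\delta_1$ small enough. The good intervals then contribute at most $\frac\epsilon2\int_0^TD+CN_*^{1/3}$. This proves the first assertion.

If $|\alpha|$ is small, we call $j$ good when $j\ge j_0$ and $H_j\le1$. On good intervals $|\ell|\le C|\alpha|$ by \eqref{N}, and \eqref{quiet} applies. Also $\nu\le j_0+1+C\int_0^TD$. The same summation gives the result with $C|\alpha|$ in place of $\epsilon$, where $C$ is now absolute.
\end{proof}

\subsection{Local stability near one height}
We use three inequalities. First, Lemma \ref{energy} with $L=1$ and the bound $|\Pi|\le C(\se\,\sd)^{1/2}$ give
\begin{equation}\label{a}
\partial_\tau\cE_z+\cD_z\le C(\cE_z+\cM_z^2+\cE_z^3).
\end{equation}
Second, (S2) can be written as
\begin{equation}\label{duhS}
A(\tau)=\bS(\tau-\tau_1)A(\tau_1)-\int_0^{\tau-\tau_1}\bS(s)\nabla\cdot(v\otimes v)(\tau-s)\,ds .
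\end{equation}
So Proposition \ref{lin3} and \eqref{GN} give
\begin{equation}\label{b}
\cM_z(\tau)\le Ce^{-\frac{\tau-\tau_1}3}\cM_z(\tau_1)+C\int_0^{\tau-\tau_1}\hat s^{-\frac12}e^{-\frac s3}\big(\cE_z^{5/6}\cD_z^{1/6}\big)(\tau-s)\,ds .
\end{equation}
Third, for all $\epsilon,l>0$,
\begin{equation}\label{c}
\cE_z\le\epsilon\cD_z+C_\epsilon\sup_{|z'-z|e^{\chi\tau}\le l}\cM_{z'}^2+\int_{|s|>l}\se(ze^{\chi\tau}+s)\varphi(s)\,ds .
\end{equation}
To see this, write $v=(v-e^{t\Delta}v)+e^{t\Delta}\PP A$ with a small $t$. The first part has weighted energy at most $Ct\cD_z$. The kernel of $e^{t\Delta}\PP$ is $O((1+|\xi|)^{-3})$, so the $L^2_{\xi'}$ norm of the second part at the label $z'$ is at most $C_t\cM_{z'}$.

\begin{proposition}\label{local}
Fix $\sigma$ with $\frac12<\sigma<\min(\frac23,\frac\chi2,\sigma_1)$. There is $\varepsilon_*>0$ such that the following holds. If $\cQ_{z_0}(\tau_0)<\varepsilon_*$ at an admissible time $\tau_0$, then, uniformly for $z$ in a neighborhood of $z_0$ and $\tau\ge\tau_0$,
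\begin{equation}\label{decay}
\cQ_z(\tau)^2+\int_\tau^{\tau+1}\cD_z=O(e^{-\sigma\tau}).
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\tau_0=0$ and $z_0=0$. Let $T$ and $W$ be large. We take $T$ such that all $jT$ are admissible, which holds for almost every $T$. The constants $C_T$ below are locally uniform in $T$, and the constants $C$ do not depend on $T$ or $W$. Put
\[
J_j=\big\{|z|\le W(1+\tfrac1{j+1})\big\},\qquad x_j=\sup_{z\in J_j}\cQ_z(jT).
\]

Suppose that $x_j$ is small, depending on $T$, and let $z\in J_j$. For $\tau\in[jT,(j+1)T]$ set $y(\tau)=\sup_{[jT,\tau]}\cE_z+\int_{jT}^\tau\cD_z$. By \eqref{b}, $\cM_z\le Cx_j+C_Ty$. Then \eqref{a} gives $y\le C_Tx_j^2+C_T\int(y^2+y^3)$. Hence, on this time interval,
\begin{equation}\label{short}
y\le C_Tx_j^2,\qquad \cM_z(\tau)\le Ce^{-(\tau-jT)/3}x_j+C_Tx_j^2 .
\end{equation}

If $W\ge L_*(\alpha,\chi,1)$ and $\varepsilon_*$ is small in terms of $W$, Lemma \ref{growth} applies with $K=1$ and $L_0=W$. Thus $\bar\cE\le C(1+\tau)$. For $z\in J_{j+1}$ we use \eqref{c} with $l=L(j+2)^{-2}$, where $L=We^{\chi\tau}$. The labels $z'$ in \eqref{c} then lie in $J_j$. For $|s|>l$ we have
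\[
\varphi(s)\le C(j+2)^3L^{-1/2}\varphi_L(ze^{\chi\tau}+s).
\]
Combining \eqref{c} with \eqref{a}, we get
\[
\partial_\tau\cE_z+\cE_z\le C\sup_{z'\in J_j}\cM_{z'}^2+C\cE_z^3+C(j+2)^3L^{-1/2}(1+\tau).
\]
We integrate over $[jT,(j+1)T]$ and use \eqref{short}. This yields
\[
x_{j+1}\le Ce^{-T/3}x_j+C_Tx_j^2+C_TW^{-1/4}(j+2)^2e^{-\chi jT/4}.
\]

Choose $T$ with $Ce^{-T/3}\le\frac13e^{-\sigma T/2}$. Next choose $\varepsilon_1$ so small that \eqref{short} applies when $x_j\le\varepsilon_1$, and $C_T\varepsilon_1\le\frac13e^{-\sigma T/2}$. Then choose $W$ so that the last term is at most $\frac13\varepsilon_1e^{-\sigma(j+1)T/2}$ for all $j$. Finally choose $\varepsilon_*$ so that $x_0\le CW^{3/2}\varepsilon_*\le\varepsilon_1$. By induction, $x_j\le\varepsilon_1e^{-\sigma jT/2}$ for all $j$. With \eqref{short}, this proves \eqref{decay} for $|z|\le W$.
\end{proof}

\subsection{Secondary blow-up profile}
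We prove Theorem \ref{thm3}(i). Let $J$ be a compact interval around $z_0$ on which \eqref{decay} holds. All the estimates below are uniform in $z\in J$.

The second estimate of Proposition \ref{lin3}, applied to \eqref{duhS} with $\tau_1=\tau_0$, gives
\begin{equation}\label{G}
\cG(v(\tau))=\big(\|v-(a,0)\|_H\big)^\sharp=O(e^{-\sigma\tau})
\end{equation}
at the label $z$. Here we used \eqref{GN}, \eqref{decay} and the fact that $\hat s^{-2/3}\in L^{6/5}_{loc}$.

The force $f=n+\alpha gb^\perp$ in \eqref{slice} satisfies $\|f\|_1\le C(\cE_z\cD_z)^{1/2}+C\|b\|_H$, and $\|b\|_H\le\cG(v)$. So $f\in L^2_{loc}([0,\infty);L^1)$, and its norm in $L^2(\tau,\tau+1;L^1)$ is $O(e^{-\sigma\tau})$. By Lemma \ref{data}, $a(0)=Pf_0$ with $f_0=(F_0^\sharp)^\perp\in L^1$. Since $\sigma>\frac12$, Proposition \ref{lin2} and dominated convergence give
\[
e^{\tau/2}a(\tau)\to\lambda\cdot\nabla'U^G\quad\text{in }L^{4/3},\qquad \lambda=\lambda[f_0]-\int_0^\infty e^{s/2}\lambda[f(s)]\,ds .
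\]
Being Gaussian averages, $f_0\in L^1$ and $f\in L^1_{loc}L^1$ depend continuously on $z$. Hence $\lambda$ is continuous and the convergence is uniform on $J$.

Let $\tilde a(\tau)=S(1)a(\tau-1)$. By smoothing, $e^{\tau/2}\tilde a\to\lambda\cdot\nabla'U^G$ in every $W^{k,\infty}$. By \eqref{S}, $\|a-\tilde a\|_{4/3}=O(e^{-\sigma\tau})$. Together with \eqref{G}, this shows that $v-(\tilde a,0)$ is $O(e^{-\sigma\tau})$ in $L^1$ on every unit ball centered at a point $(\xi',ze^{\chi\tau})$, uniformly in $\xi'$.

To pass to $L^\infty$ we use the theorem of Caffarelli-Kohn-Nirenberg \cite{CKN} in the form given in \cite{NRS}. It states that a suitable weak solution of \eqref{NS} with $r^{-2}\int_{Q_r}(|V|^3+|\mathsf p|^{3/2})\le\epsilon_0$ on a parabolic cylinder $Q_r$ satisfies $|\nabla^kV|\le C_kr^{-1-k}$ on $Q_{r/2}$. Here $\epsilon_0$ and $C_k$ are absolute constants.

For any $\xi_0$ and $\tau_1$, the field $(\alpha U^G+v)(\xi+e^{\tau B}\xi_0,\tau_1+\tau)$ solves \eqref{eqv} with $\alpha=0$. Undoing the self-similar variables and adding the strain, we obtain a suitable weak solution of \eqref{NS} near the origin. Take $\xi_0=(\xi',ze^{\chi\tau_1})$. The strain, the vortex and their pressures contribute at most $Cr^5$ to the integral over $Q_r$. The contribution of $(v,p)$ tends to zero as $\tau_1\to\infty$. This follows from \eqref{decay} and from the decomposition of the pressure in Lemma \ref{energy}, after subtracting a function of time.

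We fix a small $r$. For large $\tau$, all derivatives of $v$ are then uniformly bounded on balls of a fixed radius centered at the points $(\xi',ze^{\chi\tau})$. Interpolating between $L^1$ and $C^k$ with $k$ large, we obtain
\[
\|v(\cdot,ze^{\chi\tau},\tau)-(\tilde a(\tau),0)\|_\infty=O(e^{-\sigma'\tau})\qquad\text{for some }\sigma'>\tfrac12 .
\]
Therefore $e^{\tau/2}v(\cdot,ze^{\chi\tau},\tau)\to\lambda(z)\cdot\nabla'U^G$ in $L^\infty(\R^2)$, uniformly on $J$. Since $\sqrt\beta\,e^{-\tau/2}=\sqrt{\mu-1}\,(1-t)^{\mu/2-1}$, this is \eqref{asy}.

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm3}{\rm(ii)}]
By Lemma \ref{data}, $\bar\cE(0)+\bar\cM(0)$ is bounded independently of $L_0$, and $\|a(0)\|_{4/3}$ is bounded independently of $z$. Apply Proposition \ref{planar} with $\epsilon=1/(4C_0)$. If $\chi\ge\delta_0^{-4}$ or $|\alpha|\le\alpha_0$, it gives \eqref{key}. Lemma \ref{growth}, with a large $L_0$, then yields
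\[
\sup_{\tau\ge0}\bar\cE(\tau)+\int_0^\infty\bar\cD<\infty .
\]
So $X\in L^6(0,\infty)$ in \eqref{Mbar}, and $\bar\cM(\tau)\to0$. Choose admissible times $\tau_j\to\infty$ with $\bar\cD(\tau_j)\to0$.

Since $\varphi*\varphi_L\le C\varphi_L$, both $\cM_z(\tau_j)$ and $\cD_z(\tau_j)$ tend to zero in $L^1(\varphi_{L_0}dz)$. In \eqref{c}, for $l\ge1$, the supremum is at most $Cl^3\cM_z^2$. The integral of the last term of \eqref{c} against $\varphi_{L_0}$ is at most $C(l^{-1/2}+L^{-1/2})\bar\cE$. Letting $j\to\infty$ and then $l\to\infty$, we see that $\cE_z(\tau_j)\to0$ in measure. Along a subsequence, $\cQ_z\to0$ almost everywhere.
\end{proof}

Theorem \ref{thm1} follows from the existence of solutions and the two parts of Theorem \ref{thm3}, since $\chi\to\infty$ as $\mu\to1$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Existence was proved above for all $\alpha$ and $\mu$. We may assume $m<\infty$. Let $v_2=\PP A_2$ be the planar solution issued from $\omega_{0,2d}$. By \cite[Theorem 1.4]{GW05}, its vorticity stays bounded in $L^2_0(m)$ in terms of $R$. The Biot-Savart law is compact from $L^2_0(m)$ to $L^2$, so \eqref{unif} shows that $\|v_2(\tau)\|_2\to0$, uniformly in the data. By \eqref{GN} and Duhamel's formula, $\|A_2(\tau)\|_{6/5}\to0$ uniformly as well. Hence there is $T=T(\alpha,\mu,m,R)$ such that the quantity $\cQ_z$ of $v_2$ is at most $\varepsilon_*/2$ for $\tau\ge T$.

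The difference $v-v_2$ satisfies (S1)--(S3) with $\alpha U^G$ replaced by the planar field $U=\alpha U^G+v_2$. This field is smooth for $\tau>0$, is bounded in $L^{12/5}\cap L^4$, and satisfies $\|U\|_\infty\le C\hat\tau^{-1/4}$. From now on $\cE_z,\cD_z,\cM_z,\cQ_z$ refer to $v-v_2$, at the label $z$ of the height $h$. The proof of \eqref{a} applies, with the constant $C(1+\|U\|_\infty^2)$, which is integrable in time.

Let $x=\cQ_z(0)$ and $y(\tau)=\sup_{[0,\tau]}\cE_z+\int_0^\tau\cD_z$. Duhamel's formula with $e^{\tau\cA}$ and \eqref{GN} give $\cM_z\le C(x+y^{1/2}+y)$ on $[0,T+1]$. Therefore
\[
y(\tau)\le Cx^2+C\int_0^\tau\hat s^{-1/2}(x^2+y+y^3)\,ds .
\]
By \eqref{small}, $x\le C\varepsilon^{1/2}$. If $\varepsilon$ is small, Gronwall's lemma gives $\cQ_z\le Cx<\varepsilon_*/2$ on $[0,T+1]$. By the triangle inequality, Theorem \ref{thm3}(i) applies to $v$ at any admissible time in $[T,T+1]$.
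\end{proof}

\end{document}
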